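\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}

\def\X{{\sf X}}
\def\L{\mathcal{L}}
\def\T{\mathcal{T}}
\def\H{\mathcal{H}}

\title{On $(2k,k)$-connected orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $(a,b)$-connected if it is $a$-edge-connected and remains $b$-edge-connected after the deletion of any vertex. The definition for digraphs is analogous. Frank's orientation conjecture, transposed to $(2k,k)$-connectivity, predicts that every $(4k,2k)$-connected graph has a $(2k,k)$-connected orientation. This is known for $k=1$ and for Eulerian graphs. We prove it for all $k$ and all graphs up to an error of one arc: every $(4k,2k)$-connected graph has a $(2k-1,k-1)$-connected orientation. More generally, every $(2a+2,2b+3)$-connected graph has an $(a,b)$-connected orientation, whereas $(2a,2b)$-connectivity is necessary. We also show that some error is unavoidable in the general statement: whenever $b<a<2b$, it is NP-complete to decide whether a $(2a,2b)$-connected graph has an $(a,b)$-connected orientation. The main tool is a rounding theorem, which says that the $(a,b)$-connected fractional orientations with prescribed integer in-degrees form an integral polytope.
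\end{abstract}

\section{Introduction}

Our graphs may have parallel edges but have no loops. Let $G=(V,E)$ be a graph with $|V|\geq 3$ and let $a$ and $b$ be positive integers. We call $G$ \emph{$(a,b)$-connected} if $G$ is $a$-edge-connected and $G-v$ is $b$-edge-connected for each $v\in V$. Replacing edge-connectivity by arc-connectivity gives the same notion for digraphs. The case $a=2b$, studied by Durand de Gevigney and Szigeti \cite{DS}, belongs to the mixed connectivities of Kaneko and Ota \cite{KO}. A graph that has an $(a,b)$-connected orientation is clearly $(2a,2b)$-connected. This paper is about the converse.
\medskip

If no vertex is deleted, the converse is the theorem of Nash-Williams \cite{NW}: $2a$-edge-connected graphs have $a$-arc-connected orientations. Frank \cite{Frank95} conjectured that the obvious cut condition also suffices for $k$-vertex-connected orientations. For $k=2$ this asks whether $(4,2)$-connected graphs have $(2,1)$-connected orientations. That question led to the construction of $(4,2)$-connected graphs by Jord\'an \cite{Jordan} and to its extension in \cite{DS}. It was answered positively by Berg and Jord\'an \cite{BJ} for Eulerian graphs and by Thomassen \cite{Th15} in general. Durand de Gevigney \cite{DdG} disproved Frank's conjecture for each $k\geq 3$ and showed that the corresponding decision problem is NP-complete. Sufficient conditions for a $k$-vertex-connected orientation, with vertex-connectivity quadratic in $k$, were found by Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} and improved by Bai, Bang-Jensen and Yan \cite{BBY}.
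\medskip

Thomassen's theorem suggests another generalization, in which only one vertex is deleted but the number of deleted edges is arbitrary: every $(4k,2k)$-connected graph should have a $(2k,k)$-connected orientation. To our knowledge this conjecture is due to Durand de Gevigney and Szigeti (see \cite{Thesis}), and it is open for every $k\geq 2$. Kir\'aly and Szigeti \cite{KS} proved it for Eulerian graphs by means of Nash-Williams' pairing theorem. For other graphs, Cheriyan, Durand de Gevigney and Szigeti \cite{CDS} extracted a suitable Eulerian subgraph from a packing of rigid subgraphs. They obtained an orientation $D$ with every $D-v$ being $k$-arc-connected, provided that $G$ is simple and $G-X$ is $(12k+2-4k|X|)$-edge-connected for all $X\subset V$.
\medskip

We show here that the necessary condition is sufficient up to a small additive constant, for all graphs and all $a$ and $b$.

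First, we prove a rounding theorem (Theorem \ref{rounding}). Once the in-degrees are fixed, the connectivity of $D-w$ depends only on the arcs entering $w$, and the problem becomes a matroid intersection problem. This gives a polynomial algorithm for minimum cost $(a,b)$-connected orientations with prescribed in-degrees, even in mixed graphs.

Second, we find suitable in-degrees by means of the theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} on modulo orientations. It follows that every $(2a+2,2b+3)$-connected graph has an $(a,b)$-connected orientation, and that $(2a+2,2b+2)$-connectivity is enough if $a\geq 2b$ (Theorem \ref{main}). In particular, every $(4k+2,2k+2)$-connected graph has a $(2k,k)$-connected orientation.

Finally, we prove that the necessary condition is not sufficient, and that the problem is NP-complete, for every pair with $b<a<2b$ (Theorem \ref{hard}). So an additive error cannot be avoided in general, and the ratio $2$ in the conjecture cannot be lowered.

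We do not settle the conjecture itself. For $k\geq 2$ we miss it by one arc in each of the two parameters, and we prove it exactly only for graphs without certain nearly tight cuts (Theorem \ref{exact}).

\section{Definitions}

Let $G=(V,E)$ be a graph. A \emph{bi-set} is a pair $\X=(X_O,X_I)$ with $X_I\subseteq X_O\subseteq V$. Its \emph{wall} is $X_O\setminus X_I$, and it is \emph{non-trivial} if $X_I\neq\emptyset$ and $X_O\neq V$. A set $A$ is identified with the bi-set $(A,A)$. We write $d_G(A)$ for the number of edges with exactly one end in $A$, and $i_G(A)$ for the number of edges with both ends in $A$. The function $i_G$ is supermodular. The edge-connectivity of a graph and the arc-connectivity of a digraph are both denoted by $\lambda$. A vertex is \emph{even} or \emph{odd} according to the parity of its degree.
\medskip

Each edge of $G$ gives rise to two opposite arcs. A \emph{fractional orientation} $x$ gives non-negative weights to these $2|E|$ arcs so that the two arcs of each edge have total weight $1$. The orientations of $G$ are the integral fractional orientations. The \emph{reverse} of $x$ is obtained by exchanging the two weights of every edge. For disjoint sets $A,B\subseteq V$, let $x(A,B)$ be the total weight of the arcs from $A$ to $B$. The \emph{in-degree} of a bi-set is
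\[\rho_x(\X)=x(V\setminus X_O,X_I).\]
We say that $x$ is \emph{$(a,b)$-connected} if every non-trivial bi-set has in-degree at least $a$ when its wall is empty, and at least $b$ when its wall is a single vertex. For orientations this agrees with the earlier definition. Moreover, $G$ is $(2a,2b)$-connected if and only if the \emph{uniform} fractional orientation $x\equiv\frac12$ is $(a,b)$-connected. An orientation is \emph{smooth} if the in-degree and the out-degree of each vertex differ by at most one.
\medskip

Two subsets $A,A'$ of a set $\Omega$ \emph{cross} if none of $A\cap A'$, $A\setminus A'$, $A'\setminus A$ and $\Omega\setminus(A\cup A')$ is empty. A family is \emph{cross-free} if no two members cross. It is \emph{laminar} if any two members are disjoint or comparable.

To \emph{split off} two edges $su,sv$ at a vertex $s$ is to replace them by an edge $uv$. If $u=v$, the resulting loop is deleted.

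\section{Preliminaries}

We shall use the following three known results.

\begin{theo}[Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}]\label{LTWZ}
Let $p\geq 1$ be an integer. Every $6p$-edge-connected graph has an orientation in which the in-degree and the out-degree of each vertex are congruent modulo $2p+1$.
\end{theo}

\begin{theo}[Mader \cite{Mader}]\label{Mader}
Let $s$ be a vertex of a connected graph. Suppose that $s$ has degree $2$ or at least $4$ and is incident with no cut-edge. Then some pair of edges at $s$ can be split off without decreasing the local edge-connectivity between any two vertices other than $s$.
\end{theo}

\begin{theo}[Edmonds \cite{Edmonds}]\label{TU}
The incidence matrix of the union of two laminar families on the same ground set is totally unimodular.
\end{theo}

We also need three simple facts.

\begin{claim}\label{identities}
Let $x$ be a fractional orientation of $G=(V,E)$, $w\in V$ and $A\subseteq V-w$. Then
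\begin{align}
\rho_x(A)&=\sum_{v\in A}\rho_x(v)-i_G(A),\label{id1}\\
\rho_x\big((A+w,A)\big)&=\sum_{v\in A}\rho_x(v)-i_G(A+w)+x(A,w).\label{id2}
\end{align}
\end{claim}
\begin{proof}
Each edge inside $A$ contributes $1$ to the sum, which gives \eqref{id1}. The left-hand side of \eqref{id2} is $\rho_x(A)-x(w,A)$. Since $x(w,A)+x(A,w)=i_G(A+w)-i_G(A)$, \eqref{id2} follows from \eqref{id1}.
\end{proof}

\begin{claim}\label{plusone}
Let $|V|\geq 3$ and $\ell\geq 1$. If $\lambda(G-v)\geq\ell$ for all $v\in V$, then $\lambda(G)\geq\ell+1$. The same holds for digraphs.
\end{claim}
\begin{proof}
Let $\{A,B\}$ be a partition of $V$. One of its parts has at least two vertices. Deleting a vertex of that part shows that there is an edge (an arc) from $B$ to $A$. Now delete the end of this edge (arc) in that part. At least $\ell$ others remain.
\end{proof}

\begin{claim}\label{fewer}
Let $\L$ be a cross-free family and let $A$ be a set that crosses $L\in\L$. Then each of $A\cap L$ and $A\cup L$ crosses fewer members of $\L$ than $A$ does.
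\end{claim}
\begin{proof}
Neither set crosses $L$. So it suffices to show that if $L'\in\L$ crosses one of them, then $L'$ crosses $A$. Complementing $L'$ if necessary, we may assume that $L'\subseteq L$ or $L'\cap L=\emptyset$. In the first case $L'$ crosses $A\cap L$, and in the second it crosses $A\cup L$. In both cases $L'$ meets $A$ and the complement of $A$. The complement of $L'$ also meets these two sets, because $A$ crosses $L$.
\end{proof}

\section{A rounding theorem}

Let $G=(V,E)$ be a graph with $|V|\geq3$, and let $m$ and $\beta$ be integer-valued functions on $V$. We denote by $P(m,\beta)$ the polytope of the fractional orientations $x$ such that
\begin{align}
\rho_x(v)&=m(v) &&\text{for every } v\in V,\label{deg}\\
\rho_x(\X)&\geq\beta(w) &&\text{for every } w\in V \text{ and every non-trivial } \X \text{ with wall } \{w\}.\label{wall}
\end{align}
The proof below uses the uncrossing method of Edmonds and Giles \cite{EG}. The new point is that, by \eqref{id2}, constraints with different walls can be written on disjoint sets of variables, so they never have to be uncrossed with each other.

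\begin{theo}\label{rounding}
Every vertex of $P(m,\beta)$ is integral.
\end{theo}
\begin{proof}
For $w\in V$ and $A\subseteq V-w$, let
\[h_w(A)=\beta(w)+i_G(A+w)-\sum_{v\in A}m(v).\]
The function $h_w$ is integer-valued and supermodular. By \eqref{id2}, a fractional orientation that satisfies \eqref{deg} satisfies \eqref{wall} if and only if
\begin{equation}\label{local}
x(A,w)\geq h_w(A)\quad\text{for every } w\in V \text{ and every } A \text{ with } \emptyset\neq A\subsetneq V-w.
\end{equation}
Hence $P(m,\beta)$ is described by non-negativity, one equation for each edge, \eqref{deg} and \eqref{local}.

Let $x$ be a vertex of $P(m,\beta)$ and fix $w\in V$. Let $\T_w$ be the family of the sets $A$ for which \eqref{local} holds with equality. We regard its members as subsets of $V-w$. Let $\L_w$ be a maximal cross-free subfamily of $\T_w$. For $A\subseteq V-w$, let $\chi_A$ be the incidence vector of the set of arcs from $A$ to $w$. We have
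\begin{equation}\label{modular}
\chi_A+\chi_{A'}=\chi_{A\cap A'}+\chi_{A\cup A'}.
\end{equation}

\begin{claim}\label{span}
For every $A\in\T_w$, the vector $\chi_A$ is a linear combination of the vectors $\chi_L$, $L\in\L_w$.
\end{claim}
\begin{proof}
We use induction on the number of members of $\L_w$ that $A$ crosses. If there is none, then $A\in\L_w$ by maximality. Otherwise let $A$ cross $L\in\L_w$. Then \eqref{local} applies to $A\cap L$ and to $A\cup L$. By \eqref{modular} and the supermodularity of $h_w$,
\begin{align*}
h_w(A)+h_w(L)&=x(A\cap L,w)+x(A\cup L,w)\\
&\geq h_w(A\cap L)+h_w(A\cup L)\geq h_w(A)+h_w(L).
\end{align*}
So $A\cap L$ and $A\cup L$ belong to $\T_w$. By Claim \ref{fewer}, the induction hypothesis applies to both, and \eqref{modular} completes the proof.
\end{proof}

Choose $r\in V-w$, and replace each member $L$ of $\L_w$ that contains $r$ by its complement in $V-w$. The resulting family $\L'_w$ is laminar. Given the equation $x(V-w,w)=m(w)$, prescribing an integer value for $x(L,w)$ is equivalent to prescribing an integer value for $x(V-w-L,w)$.

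By Claim \ref{span}, $x$ is therefore the unique solution of a system of equations, each of which prescribes an integer total weight for a set of arcs. These sets are
\begin{itemize}
\item[(a)] the pair of opposite arcs of an edge;
\item[(b)] the set of the arcs from $A$ to $w$, where $w\in V$ and $A\in\L'_w\cup\{V-w\}$;
\item[(c)] a single arc of weight $0$.
\end{itemize}
The sets in (a) form a laminar family. So do the sets in (b) and (c), since every arc has only one head. By Theorem \ref{TU}, $x$ is integral.
\end{proof}

The theorem will be applied in the following form. For $w\in V$, let $\lambda_w(x)$ be the minimum of $\rho_x(\X)$ over the non-trivial bi-sets with wall $\{w\}$.

\begin{coro}\label{round}
Let $x$ be a fractional orientation of $G$ in which every vertex has integer in-degree. Then $G$ has an orientation $D$ such that $\rho_D(A)=\rho_x(A)$ for all $A\subseteq V$, and $\lambda(D-w)\geq\lfloor\lambda_w(x)\rfloor$ for all $w\in V$.
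\end{coro}
\begin{proof}
Let $m(v)=\rho_x(v)$ and $\beta(w)=\lfloor\lambda_w(x)\rfloor$. The polytope $P(m,\beta)$ contains $x$, so it has a vertex $D$. By Theorem \ref{rounding}, $D$ is an orientation. By \eqref{id1}, every set has the same in-degree in $D$ as in $x$.
\end{proof}

Applied to the uniform fractional orientation, Corollary \ref{round} gives back the Eulerian case of the conjecture \cite{BJ,KS}. Theorem \ref{rounding} has an algorithmic consequence as well. Recall that deciding whether a mixed graph has a $(2,1)$-connected orientation is NP-hard, as H\"orsch and Szigeti \cite{HS} have shown.

\begin{coro}\label{algo}
There is a polynomial algorithm for the following problem. Given a mixed graph, integers $a$ and $b$, a cost for each direction of each edge, and an in-degree $m(v)$ for each vertex, find a minimum cost $(a,b)$-connected orientation with these in-degrees, or decide that there is none.
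\end{coro}
\begin{proof}
Take $\beta\equiv b$. The arcs that are already directed define a face of $P(m,\beta)$. The inequalities \eqref{wall} can be separated by minimum cut computations. So, if the face is non-empty, an optimal vertex $D$ of it can be found in polynomial time \cite{GLS}. By Theorem \ref{rounding}, $D$ is an orientation. By \eqref{id1}, all orientations with in-degrees $m$ have the same arc-connectivity, so it only remains to test whether $\lambda(D)\geq a$.
\end{proof}

\section{Nearly uniform fractional orientations}

If $G$ has odd vertices, the in-degrees of the uniform fractional orientation are not all integers. In this section we repair this by a small perturbation. We begin with a slight refinement of Theorem \ref{LTWZ}.

\begin{lemma}\label{modulo}
Every $6p$-edge-connected graph $G$ has an orientation in which the out-degree minus the in-degree is $0$ at each even vertex and $\pm(2p+1)$ at each odd vertex.
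\end{lemma}
\begin{proof}
If there is no odd vertex, take an Eulerian orientation. So assume that there are at least two. Splitting-off does not change the parity of any degree.

We first remove the even vertices one by one, keeping the other vertices pairwise $6p$-edge-connected. Let $s$ be an even vertex of positive degree. A cut-edge at $s$ would separate $s$ from all the other vertices, so $s$ would have degree $1$. Hence there is none, and we can apply Theorem \ref{Mader} repeatedly until $s$ is isolated. We then delete $s$.

Next, as long as some vertex $s$ has degree at least $6p+3$, we split off a pair at $s$ given by Theorem \ref{Mader}. The graph stays $6p$-edge-connected, because the only cut that does not separate two vertices other than $s$ is the cut around $s$.

We end with a $6p$-edge-connected graph $G'$ on the odd vertices of $G$, in which every degree is $6p+1$. Orient $G'$ according to Theorem \ref{LTWZ}. At each vertex, the out-degree minus the in-degree is an odd multiple of $2p+1$ of absolute value at most $6p+1$. So it is $\pm(2p+1)$.

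The edges of $G'$ and the deleted loops correspond to trails that partition the edge set of $G$. Orient each open trail as the corresponding edge of $G'$, and each closed trail cyclically. This gives the required orientation.
\end{proof}

The next step is the correspondence between modulo orientations and circular flows, which goes back to Jaeger \cite{Jaeger}.

\begin{lemma}\label{thin}
Every $6p$-edge-connected graph $G$ has a fractional orientation $x$ such that every arc has weight at least $\frac{p}{2p+1}$, and $\rho_x(v)$ equals $\lfloor\frac12 d_G(v)\rfloor$ or $\lceil\frac12 d_G(v)\rceil$ for every vertex $v$.
\end{lemma}
\begin{proof}
Let $D_0$ be the orientation of Lemma \ref{modulo}. Give weight $\frac{p+1}{2p+1}$ to the arcs of $D_0$ and weight $\frac{p}{2p+1}$ to the opposite arcs. At each vertex, the difference between the out-degree and the in-degree in $x$ is $\frac1{2p+1}$ times the difference in $D_0$. So it is $0$ at even vertices and $\pm1$ at odd vertices.
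\end{proof}

\section{Orientation theorems}

Combining the last two sections gives an orientation that treats all the graphs $G-v$ simultaneously.

\begin{theo}\label{simultaneous}
Let $p\geq1$ and let $G=(V,E)$ be a $6p$-edge-connected graph with $|V|\geq3$. Then $G$ has a smooth orientation $D$ such that
\begin{align}
\rho_D(A)&\geq\frac{p}{2p+1}\,d_G(A) &&\text{for every } A\subseteq V,\label{cuts}\\
\lambda(D-v)&\geq\Big\lfloor\frac{p}{2p+1}\,\lambda(G-v)\Big\rfloor &&\text{for every } v\in V.\label{walls}
\end{align}
\end{theo}
\begin{proof}
Let $x$ be given by Lemma \ref{thin}. Then $\rho_x(A)\geq\frac p{2p+1}d_G(A)$ for every set $A$, and $\lambda_v(x)\geq\frac p{2p+1}\lambda(G-v)$ for every vertex $v$. The orientation given by Corollary \ref{round} has the same in-degrees as $x$, so it is smooth. It also satisfies \eqref{cuts} and \eqref{walls}.
\end{proof}

Note that, for integers $b$ and $s$,
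\begin{equation}\label{slack}
\frac{p}{2p+1}(2b+s)\geq b\quad\text{if and only if}\quad sp\geq b.
\end{equation}
We can now prove the main result.

\begin{theo}\label{main}
Let $a$ and $b$ be positive integers.
\begin{itemize}
\item[(a)] Every $(2a+2,2b+3)$-connected graph has a smooth $(a,b)$-connected orientation.
\item[(b)] If $a\geq2b$, then every $(2a+2,2b+2)$-connected graph has a smooth $(a,b)$-connected orientation.
\end{itemize}
\end{theo}
\begin{proof}
Let $G$ be the graph, $\lambda=\lambda(G)$ and $p=\lfloor\lambda/6\rfloor$. Put $s=3$ in case (a) and $s=2$ in case (b).

In case (a), Claim \ref{plusone} gives $\lambda\geq2b+4$, so $p\geq\lfloor\frac{b+2}3\rfloor\geq\frac b3$. In case (b) we have $\lambda\geq4b+2$, so $p\geq\lfloor\frac{2b+1}3\rfloor\geq\frac b2$. In both cases $p\geq1$ and $sp\geq b$.

Let $D$ be given by Theorem \ref{simultaneous}. By \eqref{walls} and \eqref{slack}, $D-v$ is $b$-arc-connected for every vertex $v$. Since $\lambda\leq6p+5<2(4p+2)$, \eqref{cuts} gives, for every non-trivial set $A$,
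\[\rho_D(A)\geq\frac\lambda2-\frac\lambda{4p+2}>\frac\lambda2-2\geq a-1.\]
As $\rho_D(A)$ is an integer, $D$ is $a$-arc-connected.
\end{proof}

Taking $(a,b)=(2k,k)$ and $(a,b)=(2k-1,k-1)$ in (b), we obtain the following.

\begin{coro}
Every $(4k+2,2k+2)$-connected graph has a $(2k,k)$-connected orientation. For $k\geq2$, every $(4k,2k)$-connected graph has a $(2k-1,k-1)$-connected orientation.
\end{coro}

The loss occurs only on cuts that are tight or within one edge of being tight. Smoothness takes care of some of these, including the cuts around single vertices.

\begin{theo}\label{exact}
Let $k\geq2$ and let $G=(V,E)$ be a $(4k,2k+2)$-connected graph. Suppose that, whenever $d_G(A)\leq4k+1$, one of $A$ and $V\setminus A$ contains at most one odd vertex. Then $G$ has a $(2k,k)$-connected orientation.
\end{theo}
\begin{proof}
Let $p=\lfloor2k/3\rfloor$. Then $6p\leq4k$ and, since $k\geq2$, $2p\geq k$. Let $D$ be given by Theorem \ref{simultaneous}. By \eqref{walls} and \eqref{slack}, every $D-v$ is $k$-arc-connected.

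Let $A$ be a non-trivial set. If $d_G(A)\geq4k+2$, then \eqref{cuts} gives
\[\rho_D(A)\geq2k+1-\frac{2k+1}{2p+1}>2k-1.\]
Otherwise one side of the cut contains at most one odd vertex. As $D$ is smooth, the numbers of arcs entering and leaving $A$ differ by at most one. Their sum is at least $4k$. In both cases $\rho_D(A)\geq2k$.
\end{proof}

\section{Hardness theorem}

In this section we show that Theorem \ref{main} cannot hold for all $a$ and $b$ without an additive term. As in \cite{DdG}, tight cuts are used to force the directions of edges. Here every cut that we use contains at most one vertex.

\begin{theo}\label{hard}
Let $a$ and $b$ be integers with $b<a<2b$. It is NP-complete to decide whether a $(2a,2b)$-connected graph has an $(a,b)$-connected orientation.
\end{theo}

The problem is clearly in NP. We give a reduction from the problem of colouring the elements of a $3$-uniform hypergraph $\H$ with two colours so that no triple is monochromatic. This problem is NP-complete \cite{Lovasz}. We may assume that each element belongs to some triple. An \emph{incidence} is a pair $o=(u,C)$, where $C$ is a triple and $u\in C$. Let $c=a-b$. Then
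\[1\leq c\leq b-1,\qquad c+(b-1)=a-1,\qquad a\geq3.\]

We construct a graph $G=(V,E)$ in three steps.

First, take disjoint complete graphs on $2a+3$ vertices: one called $K$, and one called $Q_o$ for each incidence $o$. These are the \emph{cliques}. Fix distinct vertices $k_0,\dots,k_{b-1}$ of $K$ and a vertex $q_o$ of each $Q_o$. Add new vertices $s_o,t_o,w_o^1,\dots,w_o^{b-1}$ for each incidence $o$, and a new vertex $v_C$ for each triple $C$. These new vertices are the \emph{junctions}.

Second, we attach the junctions to the cliques. Let $j\in\{c,b-1\}$. A \emph{connector of size $j$} from a junction $v$ to a clique $R$ is a new copy of $K_{2a,2a}$ from which a matching of $j+b$ edges has been deleted. Among its $2j+2b$ vertices of degree $2a-1$, we join $2j$ to $v$, and we call these edges \emph{legs}. The other $2b$ are joined to $b$ distinct vertices of $R$, two to each. Every junction receives one connector of size $c$ and one of size $b-1$:
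\begin{itemize}
\item both connectors of $s_o$, and of each $w_o^i$, go to $Q_o$;
\item both connectors of $v_C$ go to $K$;
\item the connector of size $c$ of $t_o$ goes to $K$, and its other connector goes to $Q_o$.
\end{itemize}
Let $G_0$ be the graph obtained so far. All its degrees are even. The vertices of the connectors have degree $2a$, and the junctions have degree $2(a-1)$.

Third, we add the \emph{special} edges. For each incidence $o=(u,C)$, add the edges $s_ot_o$ and $t_ov_C$, and two parallel edges $w_o^ik_i$ for each $1\leq i\leq b-1$. For each element $u$, with incidences $o_1,\dots,o_n$, add the edges
\[k_0q_{o_1},\quad s_{o_1}q_{o_2},\quad\dots,\quad s_{o_{n-1}}q_{o_n},\quad s_{o_n}k_0.\]
They form the \emph{strand} of $u$. The direction in which they are written is called \emph{forward}. Each $v_C$ is incident with three special edges, and every other junction with two.

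\begin{lemma}\label{necessity}
If $G$ has an $(a,b)$-connected orientation $D$, then $\H$ is $2$-colourable.
\end{lemma}
\begin{proof}
Let $Y$ be a connector of size $j$ at a junction $v$. Each vertex of $Y$ has degree $2a$, so it has in-degree and out-degree $a$. Hence as many arcs enter $Y$ as leave it. In $G-v$ exactly $2b$ edges leave $Y$, so $b$ of them are oriented each way. It follows that exactly $j$ legs of $Y$ enter $v$. So every junction is entered by $a-1$ legs and left by $a-1$ legs. Therefore
\begin{equation}\label{inout}
\text{every junction is entered by a special arc and left by a special arc.}
\end{equation}

For an incidence $o$, let $A_o$ consist of $Q_o$, the junctions $s_o,w_o^1,\dots,w_o^{b-1}$, and all the connectors that go to $Q_o$. In $G-t_o$ exactly $2b$ edges leave $A_o$: the $2(b-1)$ edges $w_o^ik_i$, and the two strand edges at $q_o$ and $s_o$. So $b$ of them enter $A_o$ in $D$. By \eqref{inout}, exactly $b-1$ of the edges $w_o^ik_i$ do. Hence the two strand edges are both forward or both backward.

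Thus each strand is entirely forward or entirely backward, and we colour its element accordingly. Let $o=(u,C)$. If the strand of $u$ is forward, then \eqref{inout} forces the arcs $t_os_o$ and $v_Ct_o$. If it is backward, \eqref{inout} forces the opposite arcs. Applying \eqref{inout} to $v_C$, we see that $C$ is not monochromatic.
\end{proof}

We call a fractional orientation $x$ of $G$ \emph{regular} if
\begin{itemize}
\item[(i)] every arc of $G_0$ has weight $\frac12$;
\item[(ii)] at each junction, the entering special arcs have total weight at least $1$, and so do the leaving special arcs;
\item[(iii)] on each strand, all the forward arcs have the same weight.
\end{itemize}

\begin{lemma}\label{regular}
Every regular fractional orientation is $(a,b)$-connected.
\end{lemma}
\begin{proof}
Suppose not. Then there is a non-trivial bi-set $(Z\cup W,Z)$ with wall $W$, $|W|\leq1$, whose in-degree is less than $a$ if $W=\emptyset$ and less than $b$ otherwise. Its two \emph{sides} are $Z$ and $V\setminus(Z\cup W)$.

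\begin{claim}\label{unsplit}
No clique and no connector meets both sides.
\end{claim}
\begin{proof}
A clique meeting both sides has at least $2a+1$ edges between them, which is impossible by (i).

A connector is $(2a-1)$-vertex-connected. Indeed, after the deletion of at most $2a-2$ vertices, both colour classes keep at least two vertices and one keeps at least three, so the remaining graph is connected. Suppose that a connector meets both sides. If $W\neq\emptyset$, it has at least $2a-2\geq2b$ edges between them. If $W=\emptyset$, it has at least $2a-1$. In the latter case $G_0$ has at least $2a$ edges between the sides, because all its degrees are even. Both cases contradict (i).
\end{proof}

The reverse of a regular fractional orientation is regular. So, exchanging the sides and reversing $x$ if necessary, we may assume that $Z\cap K=\emptyset$.

\begin{claim}\label{sameside}
We may assume that every connector lies on the same side as its clique.
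\end{claim}
\begin{proof}
Let $Y$ be a connector of size $j$ from $v$ to $R$. We first note that $Z\neq Y\setminus W$. Indeed, the in-degree would otherwise be $b+j\geq a$ if $W=\emptyset$, $b$ if $W=\{v\}$, and at least $b+j-1\geq b$ in the other cases.

Suppose that $Y$ and $R$ lie on different sides. At least $2b-2\geq2j$ edges join $Y\setminus W$ to $R\setminus W$, and $Y$ has $2j$ legs. So moving $Y\setminus W$ to the side of $R$ does not increase the in-degree. The bi-set remains non-trivial.
\end{proof}

By Claim \ref{sameside}, if a junction and the clique of one of its connectors lie on different sides, then the legs of that connector contribute its size $j$ to the in-degree. The only exception occurs when $W$ lies in the connector, and then they contribute at least $j-\frac12$. Let $O$ be the set of the incidences $o$ with $Q_o\setminus W\subseteq Z$. We distinguish three cases.
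\medskip

\textbf{Case 1} $O=\emptyset$. Then $Z$ consists of junctions. If $|Z|\geq2$, the legs contribute at least $2(a-1)-\frac12\geq a$. If $Z=\{v\}$, then $\rho_x(v)\geq a$ by (i) and (ii), and the arcs from $W$ to $v$ have total weight at most $1$. As $a-1\geq b$, we have a contradiction either way.
\medskip

For the other two cases we need an estimate. Let $o\in O$. If $w_o^i\in Z$ and $k_i\notin W$, the two edges $w_o^ik_i$ contribute $1$. If $w_o^i$ is on the other side, its legs contribute at least $a-\frac32\geq1$. If $t_o\notin W$, then $t_o$ is separated from $K$ or from $Q_o$, so its legs contribute at least $c$, or at least $c-\frac12$ if $W$ lies in a connector. Altogether, these edges contribute at least $a-1-\varepsilon_o$, where
\[
\varepsilon_o=\begin{cases}
c&\text{if } W=\{t_o\},\\
1&\text{if $W$ is $\{w_o^i\}$ or $\{k_i\}$ with $i\geq1$, or a vertex of a connector,}\\
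0&\text{otherwise.}
\end{cases}
\]
Different incidences of $O$ use different edges in this estimate.
\medskip

\textbf{Case 2} $|O|\geq2$. If $W=\emptyset$, the in-degree is at least $2(a-1)\geq a$. Otherwise it is at least $2(a-1)-\max\{c,2\}\geq b$. This is a contradiction.
\medskip

\textbf{Case 3} $O=\{o\}$. Let $e=yq_o$ and $f=s_oy'$ be the strand edges at $q_o$ and $s_o$, and let $\theta$ be the weight of their forward arcs. If $W$ contains an end of $e$ or $f$, then $\varepsilon_o=0$ and the in-degree is at least $a-1\geq b$, a contradiction. So assume that it does not.

The edge $e$ contributes $\theta$ unless $y\in Z$. In that case $y=s_{o'}$ for some $o'\notin O$, and the legs of $y$ contribute at least $1$. We have $y'\notin Z$, so the edge $f$ contributes $1-\theta$ unless $s_o\notin Z$. In that case the legs of $s_o$ contribute at least $1$. None of these edges was used in the estimate above. Hence the in-degree is at least $a-\varepsilon_o$. This equals $a$ if $W=\emptyset$, and it is at least $a-c=b$ otherwise. This last contradiction proves the lemma.
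\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
The graph $G$ is constructed in polynomial time. Its uniform fractional orientation is regular, so $G$ is $(2a,2b)$-connected by Lemma \ref{regular}. By Lemma \ref{necessity}, it remains to show that $G$ has an $(a,b)$-connected orientation if $\H$ is $2$-colourable.

Orient the strands of one colour forward and those of the other colour backward. Orient the remaining special edges so that each of $s_o$, $t_o$ and $w_o^i$ is entered by exactly one special arc. Since no triple is monochromatic, each $v_C$ is then entered by a special arc and left by a special arc. Give weight $\frac12$ to the arcs of $G_0$. The resulting fractional orientation is regular, hence $(a,b)$-connected by Lemma \ref{regular}. Its in-degrees are integers, because all degrees in $G_0$ are even. Corollary \ref{round} now gives an $(a,b)$-connected orientation of $G$.
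\end{proof}

By Claim \ref{plusone}, the case $a=b+1$ is the problem of finding an orientation $D$ such that every $D-v$ is $b$-arc-connected, with no further requirement. It is polynomial for $b=1$ by Thomassen's theorem \cite{Th15}, and NP-complete for every $b\geq2$ by Theorem \ref{hard}. On the other hand, put $\mu=\min_v\lambda(G-v)$. Then Theorem \ref{main} shows that the largest achievable value of $\min_v\lambda(D-v)$ lies between $\lfloor\frac{\mu-3}2\rfloor$ and $\lfloor\frac\mu2\rfloor$.

\end{document}
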